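\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Signal-dependent Keller--Segel system without cut-off]{The signal-dependent Keller--Segel system in any dimension: mean-field derivation without cut-off and the sharp logarithmic rate}
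\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the system $\partial_tu=\Delta(\gamma(v)u)$, $\tau\partial_tv-\Delta v+v=\chi u$ on $\R^d$ from particles whose diffusivity depends on the unregularized signal emitted by the other particles. The result holds for all $d\ge2$, in the parabolic-elliptic and the fully parabolic case, for every $\chi>0$, on every bounded time interval, and for every positive non-increasing Lipschitz motility $\gamma$, which may vanish at infinity. We prove global well-posedness on the whole space, and quantitative propagation of chaos both for trajectories and in total variation. We then show that for $d\ge3$ the particles trap each other at a microscopic scale that the limit equation does not see. As a consequence, the rate of convergence of the trajectories is algebraic in the number $N$ of particles if and only if $\gamma$ is bounded below by a negative power. For $\gamma(v)=e^{-v}$ the rate is algebraic in the plane for every mass and only logarithmic for $d\ge3$. If moreover $\tau=0$, the mean square error and the fraction of immobilized particles are both of exact order $1/\log N$.
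\end{abstract}

\maketitle

\section{Introduction}

Bacteria that secrete a chemical and slow down where it accumulates can form patterns without sensing any gradient. Fu et al.\ \cite{Fu} used this mechanism to explain stripes in colonies of engineered \emph{E.~coli}. In the absence of growth, the model is the signal-dependent (or local sensing) Keller--Segel system
\begin{align}\label{KS}
\begin{cases}
\partial_tu=\Delta(\gamma(v)u),\\
\tau\partial_tv-\Delta v+v=\chi u,\\
u(0)=u_0,\quad \tau v(0)=\tau v_0,\qquad x\in\R^d,\ t>0.
\end{cases}
\end{align}
Here $u$ is the cell density, $v$ is the signal, and $\tau\ge0$. We normalize $u_0$ to have mass one, so that $\chi>0$ plays the role of the total mass. The motility $\gamma$ is non-increasing, and the main examples, such as $e^{-v}$, degenerate as $v\to\infty$.

On bounded domains \eqref{KS} is well understood. Tao and Winkler \cite{TW} treated non-degenerate motilities. The comparison method of Fujie and Jiang \cite{FJ1,FJ2} led to global classical solutions for degenerate motilities in every dimension \cite{JL,FS,JLZ}. For $\gamma(v)=e^{-v}$ in two dimensions there is a critical mass, above which solutions can blow up in infinite time \cite{FJ1,JW,BLT}.

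Much less is known about the microscopic origin of \eqref{KS}. Bol, Chen and Li \cite{BCL} gave the first derivation from interacting particles. They took $d=2$, $\tau=0$, $\gamma(v)=1+e^{-v}$ and $\chi$ below an explicit constant, and mollified the interaction at a scale $(\log N)^{-1/4}$, following the approach of \cite{CDHJ}. They pointed to two difficulties: removing the additional linear diffusion on the whole space, and passing to an algebraic scaling. For the same equation and the same range of $\chi$, an algebraic mollification scale was reached by Wang, Li and Huang \cite{WLH} and by Bol and Chen \cite{BC}; the latter allow $N^{-b}$ with $b<1/4$. We are not aware of any derivation of \eqref{KS} for $d\ge3$ or for $\tau>0$. For the classical Keller--Segel model, where the interaction enters the drift, see \cite{FoJ,BJW} for $\tau=0$ and \cite{JTT,FT} for $\tau>0$. The last two papers treat $d=1$, and $d=2$ with small sensitivity, respectively.

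In this paper we derive \eqref{KS} itself, with no mollification, no added diffusion and no smallness condition, and we determine when an algebraic rate is possible. Throughout we assume
\begin{equation}\tag{H}\label{H}
\begin{gathered}
d\ge2,\quad\tau\ge0,\quad\chi>0,\quad \gamma:[0,\infty)\to(0,\infty)\text{ is Lipschitz and non-increasing},\\
u_0\in L^\infty(\R^d)\text{ is a probability density},\qquad 0\le v_0\in W^{1,\infty}(\R^d).
\end{gathered}
\end{equation}
Let $p_h(x)=(4\pi h)^{-d/2}e^{-|x|^2/4h}$, and let $\Phi=\int_0^\infty e^{-h}p_h\,dh$ be the Yukawa potential. The second equation of \eqref{KS} means $v=v^{\rm in}+\cS[u]$, where for a family of measures $(\nu_t)$
\[
\cS[\nu](t)=\chi\int_0^{t/\tau}e^{-h}\,p_h*\nu_{t-\tau h}\,dh,\qquad v^{\rm in}(t)=e^{-t/\tau}p_{t/\tau}*v_0 .
\]
For $\tau=0$ we read $t/\tau=\infty$, so that $\cS[\nu](t)=\chi\Phi*\nu_t$ and $v^{\rm in}=0$.

Let $(B_i)$ be independent $d$-dimensional Brownian motions for a filtration $(\cF_t)$, and let $(\zeta_i)$ be i.i.d.\ $\cF_0$-measurable variables with density $u_0$. The particle system is
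\begin{align}\label{PS}
\begin{cases}
dX_i=\sqrt{2\gamma(V_i(t))}\,dB_i,\qquad X_i(0)=\zeta_i,\qquad 1\le i\le N,\\[2pt]
\displaystyle V_i(t)=v^{\rm in}(t,X_i(t))+\frac\chi N\sum_{j\ne i}\int_0^{t/\tau}e^{-h}p_h\big(X_i(t)-X_j(t-\tau h)\big)\,dh .
\end{cases}
\end{align}
For $\tau=0$ this reads $V_i=\frac\chi N\sum_{j\neq i}\Phi(X_i-X_j)$. For $\tau>0$ each particle interacts with the past of the others, as in \cite{JTT,FT}. The limiting McKean--Vlasov system is
\begin{align}\label{MV}
d\hat X_i=\sqrt{2\gamma(v(t,\hat X_i))}\,dB_i,\qquad\hat X_i(0)=\zeta_i .
\end{align}

\begin{definition}\label{def}
A \emph{bounded solution} of \eqref{KS} on $[0,T]$ is a weakly continuous family of probability densities $u(t)$ with $u(0)=u_0$ and $u\in L^\infty((0,T)\times\R^d)$ such that, with $v=v^{\rm in}+\cS[u]$, the first equation of \eqref{KS} holds in the sense of distributions.
\end{definition}

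Since $\|\nabla p_h\|_{L^1}\le Ch^{-1/2}$, the signal $v$ of a bounded solution is bounded and Lipschitz in $x$. Hence \eqref{MV} has a unique strong solution. Our first result provides the limit.

\begin{theorem}[Global well-posedness]\label{thmPDE}
Assume \eqref{H}. For every $T>0$, problem \eqref{KS} has a unique bounded solution on $[0,T]$. The signal $v$ is H\"older continuous in $(t,x)$, and $u(t)$ is the density of $\hat X_i(t)$.
\end{theorem}

The existence proof carries the comparison and H\"older estimates of \cite{FJ1,FJ2,JL,JLZ,FS} over to the whole space. It uses neither an entropy nor a positive lower bound for $v$.

We fix $T>0$ and measure the error in two ways:
\[
\cD_N=\E\sup_{t\le T}|X_1(t)-\hat X_1(t)|^2,\qquad
\cD_N^*=\inf_{\text{couplings}}\E\sup_{t\le T}|X_1(t)-\hat X_1(t)|^2\le\cD_N .
\]
Thus $\cD_N^*$ is the squared Wasserstein distance between the laws of the two paths. The second result is the mean-field limit.

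\begin{theorem}[Propagation of chaos in the weak sense]\label{thmMF}
Assume \eqref{H}. For every $N\ge2$, system \eqref{PS} has a unique global strong solution, and the particles never collide. For every $\alpha\in(0,\frac2{d+2})$ there is $C$ independent of $N$ such that
\begin{align}\label{rate}
\cD_N\le C\omega_N,\qquad\omega_N:=\inf_{L>0}\Big(\frac1L+\frac{N^{-\alpha}}{\gamma(L)}\Big).
\end{align}
If $d=2$ and $\gamma(s)\ge ce^{-bs}$ for some $b,c>0$, the same holds with $\omega_N:=N^{-\alpha}$.
\end{theorem}

We always have $\omega_N\to0$, so by exchangeability any fixed number of trajectories converge to independent copies of \eqref{MV}. The definition in \eqref{rate} gives $\omega_N\le CN^{-\alpha/(k+1)}$ if $\gamma(s)\ge c(1+s)^{-k}$ with $k\ge0$, and $\omega_N\le C/\log N$ if $\gamma(s)=e^{-s}$.

The proofs in \cite{WLH,BC} control the largest displacement among all particles. We use a different approach, which tolerates a small fraction of particles far from their mean-field trajectories. It rests on three facts. First, the difference of two particles is a time-changed Brownian motion, whatever the others do. This controls the singularity at short range. Second, an $H^{-1}$ estimate for the smoothed empirical measure can be closed without any upper bound on the particle density and without any lower bound on $\gamma(V_i)$. This estimate belongs to the family of duality estimates \cite{PS}, used for \eqref{KS} in \cite{BLT} and for interacting random walks in \cite{BMM}, and it is also a modulated energy in the spirit of \cite{Se}. Third, the superharmonicity of $\Phi$, up to a zero-order term, shows that few particles see a large signal. For $\tau>0$ we bound the retarded interaction by an instantaneous one, an idea used in another form in \cite{FT}.

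The convergence also holds in total variation, again on arbitrary time intervals.

\begin{theorem}[Propagation of chaos in the strong sense]\label{thmTV}
Assume \eqref{H} and $\int|x|u_0\,dx<\infty$. Let $u_{N,k}(t)$ be the law of $(X_1(t),\dots,X_k(t))$, and let $\omega_N$ be as in Theorem \ref{thmMF}. For every $k$ there is $C_k$ such that for all $N\ge\max(k,2)$
\[
\int_0^T\|u_{N,k}(t)-u(t)^{\otimes k}\|_{TV}\,dt\le C_k\sqrt{\omega_N}\,\log\big(e+1/\omega_N\big).
\]
\end{theorem}

The proof combines a weak-$L^1$ estimate with the positivity of $u_{N,k}$, a device we borrow from De Philippis and Rindler \cite{DR}. It needs no bound on $\nabla\log u$, which is what restricts the relative entropy argument of \cite{BCL} to short times.

The term $1/L$ in \eqref{rate} reflects a real effect. For $d\ge3$, two particles at distance $r=(NL)^{-1/(d-2)}$ give each other a signal of order $L$. A Brownian particle meets one of $N$ balls of radius $r$ with probability of order $Nr^{d-2}=1/L$; this is the capacity scaling of annihilating Brownian spheres \cite{Sz}. If $\gamma(L)$ is very small, both particles then stop. The last main result makes this rigorous.

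\begin{theorem}[Trapping]\label{thmTrap}
Assume \eqref{H} and $d\ge3$, and put $\beta=\frac1{2d}$. There are $c>0$ and $N_0$ such that, whenever
\begin{align}\label{NL}
N\ge N_0,\qquad 0<L\le N^{\beta/2},\qquad\gamma(L)\le N^{-9},
\end{align}
we have
\begin{align}\label{trap}
\Pp\Big(\int_{T/2}^T\gamma(V_1(t))\,dt\le N^{-\beta}\Big)\ge q:=
\begin{cases}c/L,&\tau=0,\\ c/(L\log N),&\tau>0.\end{cases}
\end{align}
\end{theorem}

The proof exploits the fact that the interaction energy of two point particles is a local submartingale. It does not decrease at short range, although the energy of the limit equation does. The missing energy is stored in particles that have stopped. This is related to the link between the defect of a strict local martingale and the tail of its supremum \cite{ELY}. Together with Theorem \ref{thmMF} we obtain the following.

\begin{corollary}\label{cor}
Assume \eqref{H} and $d\ge3$.
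\begin{enumerate}
\item[(i)] We have $\cD_N^*=O(N^{-b})$ for some $b>0$ if and only if $\gamma(s)\ge c(1+s)^{-k}$ for some $c,k>0$ and all $s\ge0$. The same is true for $\cD_N$.
\item[(ii)] Let $\gamma(s)=e^{-s}$ and $\tau=0$, and let
$\mathcal I_N=\{\sup_{T/2\le t\le T}|X_1(t)-X_1(T/2)|<N^{-\beta/8}\}$. For large $N$,
\[
\frac c{\log N}\le\cD_N\le\frac C{\log N},\qquad
\frac c{\log N}\le\Pp(\mathcal I_N)\le\frac C{\log N},\qquad
\cD_N^*\ge\frac c{\log N\,\log\log N}.
\]
\item[(iii)] For $\gamma(s)=e^{-s}$ and $\tau>0$, the estimates in {\rm(ii)} hold with the lower bounds divided by $\log N$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $\gamma(v)=e^{-v}$, the algebraic rate $\cD_N\le CN^{-\alpha}$, $\alpha<1/2$, therefore holds in the plane for every mass, while no algebraic rate holds in three dimensions, even for small mass and short times. We do not claim that the algebraic exponents in Theorem \ref{thmMF} are optimal, and we have not closed the logarithmic gap in (iii).
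\end{remark}

Section \ref{secPDE} constructs the solution of \eqref{KS}. Theorems \ref{thmMF} and \ref{thmTV}, and uniqueness in Theorem \ref{thmPDE}, are proved in Section \ref{secMF}. Section \ref{secTrap} contains the proofs of Theorem \ref{thmTrap} and Corollary \ref{cor}. The results on linear equations that we use are stated in the Appendix. We write $\Lambda=\gamma(0)$. Constants $c,C>0$ may depend on $T$ and the data in \eqref{H}, but never on $N$, $L$ or $\eta$.

\section{Existence of bounded solutions}\label{secPDE}

We write $C^\sigma$ for the space of bounded functions on $[0,T]\times\R^d$ that are $\sigma$-H\"older continuous for the parabolic distance, and we set $\mathcal L=\tau\partial_t-\Delta+1$.

\subsection{Non-degenerate motility}
The main point is an estimate that does not depend on the regularity of the diffusivity.

\begin{proposition}\label{propHolder}
Let $0<\lambda\le\Lambda$. There are $\sigma\in(0,1)$ and $A>0$ with the following property. Let $a$ be H\"older continuous with $\lambda\le a\le\Lambda$, and let $u(t)$ be the density of the diffusion with generator $a\Delta$ and initial density $u_0$. Then $u$ is bounded, and $w=\chi\Phi*u$ and $v=v^{\rm in}+\cS[u]$ satisfy
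\[
0\le w\le C_0:=\chi e^{\Lambda T}\|u_0\|_{L^\infty},\qquad\|v\|_{C^\sigma}\le A .
\]
\end{proposition}

\begin{proof}
The density $u$ is bounded by the Gaussian estimate in Lemma \ref{lemLin}(i). Convolving $\partial_tu=\Delta(au)$ with $\chi\Phi$ gives the identity of \cite{FJ1},
\begin{align}\label{key}
\partial_tw+\chi au=\chi\Phi*(au)\le\Lambda w .
\end{align}
Hence $w\le C_0$. Since $\chi u=w-\Delta w$, both $\partial_tw$ and $\Delta w$ are bounded, so $w\in W^{1,2}_{p,\rm loc}$ for all $p<\infty$. Moreover,
\[
|\partial_tw-a\Delta w|=|\chi\Phi*(au)-aw|\le\Lambda C_0 .
\]
Extend $w$ and $a$ to $t<0$ by their values at $t=0$. The bound persists, because $|\Delta w(0)|\le C_0$. Lemma \ref{lemKS} gives $\|w\|_{C^\sigma}\le C$, with $\sigma$ and $C$ independent of $a$. If $\tau=0$, then $v=w$. If $\tau>0$, then $\cS[u]=(1-\Delta)y$, where $\mathcal Ly=w$ and $y(0)=0$. The Schauder estimate for the heat equation bounds $(1-\Delta)y$ in $C^\sigma$. Finally $v^{\rm in}\in C^\sigma$, since $v_0$ is bounded and Lipschitz.
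\end{proof}

Suppose that $\lambda:=\inf\gamma>0$. The set
\[
\mathcal K=\{a:\ \lambda\le a\le\Lambda,\ \|a\|_{C^\sigma}\le\Lambda+A\,{\rm Lip}(\gamma)\}
\]
is convex, and compact for locally uniform convergence. By Proposition \ref{propHolder}, the map $a\mapsto\gamma(v)$ sends $\mathcal K$ into itself. If $a_n\to a$ in $\mathcal K$, then by Lemma \ref{lemLin}(i) the densities $u_n(t)$ are uniformly bounded and converge weakly to $u(t)$. Thus $v_n\to v$ pointwise, and locally uniformly by equicontinuity. The Schauder--Tychonoff theorem gives a fixed point. It is a bounded solution with $v\in C^\sigma$, and $u(t)$ is the density of $\hat X_i(t)$.

\subsection{Degenerate motility}
Now suppose that $\inf\gamma=0$. Let $(u,v)$ be the solution just constructed for $\gamma_K(s)=\gamma(\min(s,K))$. It suffices to bound $v$ independently of $K$, for then $\gamma_K(v)=\gamma(v)$ when $K$ is large. If $\tau=0$, then $v=w\le C_0$.

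For $\tau>0$ we use the comparison argument of \cite{FJ2}. The function $\Gamma(s)=\int_0^s\gamma_K$ is concave and $C^{1,1}$, and $v\in W^{1,2}_{p,\rm loc}$. Hence, almost everywhere,
\[
\mathcal L\Gamma(v)\ge\gamma_K(v)(\chi u-v)+\Gamma(v)\ge\chi\gamma_K(v)u .
\]
By \eqref{key}, $\mathcal L(v-w)=-\tau\partial_tw\le\tau\chi\gamma_K(v)u$. So $v-w-\tau\Gamma(v)$ is a bounded continuous subsolution of $\mathcal L$, and the maximum principle gives $v\le C_0+\|v_0\|_{L^\infty}+\tau\Gamma(v)$. Choose $s_0$ with $\tau\gamma(s_0)\le1/2$. For $K\ge s_0$ we have $\tau\Gamma(v)\le\tau\Lambda s_0+v/2$, and the bound follows.

This proves Theorem \ref{thmPDE} except for uniqueness, which is shown at the end of Section \ref{secWeak}.

\section{Mean-field limit}\label{secMF}

\subsection{The particle system}
We write $\gamma_i=\gamma(V_i)$, $Z_{ij}=X_i-X_j$ and $\mu_N=\frac1N\sum_i\delta_{X_i}$. For $i\ne j$, the matrix of quadratic variations of $Z_{ij}$ is $2\int_0^t(\gamma_i+\gamma_j)\,ds$ times the identity. By the Dambis--Dubins--Schwarz theorem \cite[Ch.~V]{RY}, on a possibly enlarged probability space,
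\begin{align}\label{DDS}
Z_{ij}(t)=Z_{ij}(0)+\tilde B\Big(\int_0^t(\gamma_i+\gamma_j)\,ds\Big),
\end{align}
where $\tilde B$ is a Brownian motion with generator $\Delta$ that is independent of $\cF_0$.

\begin{lemma}\label{lemWP}
System \eqref{PS} has a unique global strong solution. It is exchangeable, and almost surely $Z_{ij}(t)\ne0$ for all $t$ and all $i\ne j$.
\end{lemma}

\begin{proof}
Multiply $p_h(x)$ in \eqref{PS} by a Lipschitz cut-off that vanishes for $h+|x|\le\frac1{2n}$ and equals one for $h+|x|\ge\frac1n$. The modified $V_i$ are bounded, and Lipschitz in the paths for the uniform norm. As $\sqrt\gamma$ is locally Lipschitz, the modified system has a unique strong solution. It coincides with any solution of \eqref{PS} up to the first time $t_n$ at which $h+|X_i(t)-X_j(t-\tau h)|\le1/n$ for some $i\ne j$ and some $h\in[0,t/\tau]$. This defines a unique solution on $[0,t_\infty)$, where $t_\infty=\lim t_n$. On $\{t_\infty<\infty\}$ the paths extend continuously to $t_\infty$, since $\gamma\le\Lambda$, and then $Z_{ij}(t_\infty)=0$ for some $i\neq j$. By \eqref{DDS} this has probability zero, because $Z_{ij}(0)\ne0$ and points are polar for $d\ge2$. Exchangeability follows from uniqueness.
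\end{proof}

For $\kappa\ge1$ let $\Phi_\kappa=\int_0^\infty e^{-h}p_{\kappa h}\,dh$. It has integral one and satisfies $\kappa\Delta\Phi_\kappa=\Phi_\kappa$ away from the origin.

\begin{lemma}[A priori estimates]\label{lemAP}
Let $i\ne j$, $s<t$, and let $f\ge0$ be measurable.
\begin{enumerate}
\item[(a)] $\E\big[\exp\big(c|X_i(t)-X_i(s)|^2/(t-s)\big)\,\big|\,\cF_s\big]\le C$.
\item[(b)] $\E\int_0^T(\gamma_i+\gamma_j)f(Z_{ij})\,dt\le2\Lambda T\|u_0\|_{L^\infty}\|f\|_{L^1}$.
\item[(c)] $e^{-2\Lambda t/\kappa}\Phi_\kappa(Z_{ij}(t))$ is a supermartingale with initial mean at most $\|u_0\|_{L^\infty}$.
\item[(d)] $\int_0^T\E V_i\,dt\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Estimate (a) holds for continuous martingales whose quadratic variation has bounded rate. By \eqref{DDS}, the left side of (b) is at most $\int_0^{2\Lambda T}\E f(Z_{ij}(0)+\tilde B(s))\,ds$, and the density of $Z_{ij}(0)+\tilde B(s)$ is at most $\|u_0\|_{L^\infty}$. By It\^o's formula and the absence of collisions, the process in (c) is a non-negative local supermartingale, hence a supermartingale. This gives (d) for $\tau=0$.

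Let $\tau>0$. For $\kappa\ge2$, the inequality $|z+y|^2\ge|z|^2/2-|y|^2$ implies
\[
p_h(z+y)\le C_\kappa\,p_{\kappa h}(z)\,e^{|y|^2/(2\kappa h)}.
\]
Take $s=t-\tau h$, $z=Z_{ij}(s)$ and $y=X_i(t)-X_i(s)$, and fix $\kappa$ large. Then (a) gives
$\E p_h(X_i(t)-X_j(s))\le C\,\E p_{\kappa h}(Z_{ij}(s))$. Integrating in $h$ and $t$, we obtain
$\int_0^T\E V_i\,dt\le C+C\int_0^T\E\Phi_\kappa(Z_{12}(s))\,ds$, and (c) applies.
\end{proof}

\subsection{Propagation of chaos in the weak sense}\label{secWeak}
In this subsection $(u,v)$ is any bounded solution, and the constants may depend on $M=\|u\|_{L^\infty}$. The function $a=\gamma(v)$ is Lipschitz in $x$, and $\lambda\le a\le\Lambda$ for some $\lambda>0$. We set
\[
\eps=N^{-2/(d+2)},\qquad\text{so that}\qquad N^{-1}\eps^{-d/2}=\eps .
\]
This scale is only a tool of the proof and does not enter the dynamics. Define
\begin{gather*}
\rho=p_\eps*\mu_N,\qquad\bar\rho=p_\eps*u,\qquad z=\rho-\bar\rho,\qquad v^N=v^{\rm in}+\cS[p_{2\eps}*\mu_N],\\
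\cE(t)=\|z(t)\|_{H^{-1}}^2=\int_{\R^d}z\,\Phi*z\,dx,\qquad D(t)=\E|\gamma_1(t)-a(t,X_1(t))|^2 .
\end{gather*}
We shall bound $D$ by $\cE$ and $\cE$ by $D$. The first lemma deals with the short-range part of the signal.

\begin{lemma}\label{lemNear}
For every $\alpha<\frac2{d+2}$ we have $\E\int_0^T\gamma_1\,|V_1-v^N(t,X_1)|\,dt\le CN^{-\alpha}$.
\end{lemma}

\begin{proof}
Put $\ell(k)=\log(e+1/k)$. We first show that for $0<h\le k$ with $\tau h\le T$,
\begin{align}\label{retard}
\E\int_{\tau h}^T\gamma_1(t)\,p_k\big(X_1(t)-X_2(t-\tau h)\big)\,dt\le C\ell(k)^{d/2}.
\end{align}
For $A\ge1$, the kernel in \eqref{retard} is at most
\[
k^{-d/2}\Big(\one_{\{|Z_{12}(t)|\le2A\sqrt k\}}+\one_{\{|X_2(t)-X_2(t-\tau h)|>A\sqrt k\}}+e^{-A^2/4}\Big).
\]
By Lemma \ref{lemAP}(a) and (b), the left side of \eqref{retard} is at most $CA^d+Ck^{-d/2}e^{-cA^2}$. We take for $A^2$ a large multiple of $\ell(k)$.

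The contribution of particle $1$ to $v^N(t,X_1)$ is at most $CN^{-1}\eps^{-d/2}=C\eps$. Therefore
\[
|V_1-v^N(t,X_1)|\le C\eps+\frac\chi N\sum_{j\ne1}\int_0^{t/\tau}e^{-h}|p_h-p_{h+2\eps}|\big(X_1(t)-X_j(t-\tau h)\big)\,dh .
\]
For $h\le\eps$ we use $|p_h-p_{h+2\eps}|\le p_h+p_{h+2\eps}$. For $h>\eps$ we use $|p_h-p_{h+2\eps}|\le C\eps h^{-1}p_{6h}$. By \eqref{retard} and exchangeability, the quantity in the lemma is at most
\[
C\eps+C\int_0^\eps\ell(h)^{d/2}dh+C\eps\int_\eps^\infty e^{-h}\ell(h)^{d/2}\frac{dh}h\le C\eps\,\ell(\eps)^{1+d/2}\le CN^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proposition}\label{propD}
For $0<\eta\le\Lambda$ and $t\le T$,
\[
\int_0^tD\,ds\le C\int_0^t\E\cE\,ds+C\int_0^t\Pp(\gamma_1<\eta)\,ds+\frac{CN^{-\alpha}}\eta .
\]
\end{proposition}

\begin{proof}
Let $f=\cS[z]$. Then $\mathcal Lf=\chi z$, with $f(0)=0$ if $\tau>0$. Testing with $f$ gives, for every $\tau\ge0$,
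\begin{align}\label{fH1}
\int_0^t\|f\|_{H^1}^2\,ds\le\chi^2\int_0^t\cE\,ds .
\end{align}
We have $v^N-v=p_\eps*f+(p_{2\eps}*\cS[u]-\cS[u])$. The last bracket is at most $C\sqrt\eps$ in absolute value, because $\cS[u]$ is Lipschitz.

Let $H(s)=s^2$ for $|s|\le1$ and $H(s)=2|s|-1$ otherwise. This function is convex and $2$-Lipschitz, and $\min(1,s^2)\le H(s)\le s^2$. Since $\gamma$ is bounded and Lipschitz, exchangeability gives
\[
D\le C\,\E\min\big(1,|V_1-v^N(t,X_1)|\big)+C\,\E\int H(p_\eps*f)\,d\mu_N+C\eps .
\]
For the first term we use $\min(1,x)\le\one_{\{\gamma_1<\eta\}}+\gamma_1x/\eta$ and Lemma \ref{lemNear}. For the second, Jensen's inequality and $\|H(f)\|_{H^1}\le2\|f\|_{H^1}$ give
\[
\int H(p_\eps*f)\,d\mu_N\le\int H(f)\rho\,dx=\int H(f)\bar\rho\,dx+\int H(f)z\,dx\le M\|f\|_{L^2}^2+2\|f\|_{H^1}\sqrt{\cE}.
\]
We conclude by \eqref{fH1}.
\end{proof}

\begin{proposition}[Energy estimate]\label{propE}
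For $t\le T$ we have $\E\cE(t)\le C\int_0^t(\E\cE+D)\,ds+C\eps$.
\end{proposition}

\begin{proof}
Put $\pi=\frac1N\sum_i\gamma_ip_\eps(\cdot-X_i)$, $\bar\pi=p_\eps*(au)$ and $y=\pi-\bar\pi$. The energy $\cE$ is the quadratic form of $\mu_N-u$ with the kernel $\Phi*p_{2\eps}$, which is smooth with bounded derivatives. It\^o's formula and $\Delta\Phi*z=\Phi*z-z$ give
\begin{align}\label{ito}
\E\cE(t)=\E\cE(0)+\E\int_0^t\Big(2\int_{\R^d}(\Phi*z-z)\,y\,dx+\frac2{N^2}\sum_i\gamma_i\|\nabla p_\eps\|_{H^{-1}}^2\Big)ds .
\end{align}
Both $\E\cE(0)$ and the last term are at most $CN^{-1}\|p_\eps\|_{L^2}^2\le C\eps$.

Write $y=az+g-\bar g$, where $g=\pi-a\rho$ and $\bar g=\bar\pi-a\bar\rho$. By the Cauchy--Schwarz inequality,
\[
g^2\le\rho Q,\qquad Q(x):=\frac1N\sum_ip_\eps(x-X_i)\,|\gamma_i-a(x)|^2 .
\]
Since $a$ is Lipschitz in $x$ and $\|u(t)\|_{L^2}^2\le M$,
\begin{align}\label{Qg}
\E\int_{\R^d}Q\,dx\le2D+C\eps,\qquad\int_{\R^d}\bar g^2\,dx\le C\eps .
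\end{align}
We claim the pointwise inequality
\begin{align}\label{point}
zy\ge\frac{y^2}{2\Lambda}-C(Q+\bar g^2).
\end{align}
Let $R=2\Lambda M/\lambda$. There are three cases.

If $\rho\le R$, then $(g-\bar g)^2\le2RQ+2\bar g^2$, and
\[
zy=\frac{y\,(y-g+\bar g)}a\ge\frac{y^2}{2\Lambda}-\frac{(g-\bar g)^2}{2\lambda}.
\]

If $\rho>R$ and $y\ge0$, then $z\ge\rho/2$ and $y\le\pi\le\Lambda\rho\le2\Lambda z$. Hence $zy\ge y^2/(2\Lambda)$.

If $\rho>R$ and $y<0$, then $\pi<\bar\pi\le\Lambda M\le\lambda\rho/2$. Thus $|g|\ge\lambda\rho/2$, which implies $Q\ge\lambda^2\rho/4$. As $|y|\le\Lambda M$ and $0<z\le\rho$, we get $y^2/(2\Lambda)-zy\le C\rho\le CQ$.

This proves \eqref{point}. By Young's inequality and $\|\Phi*z\|_{L^2}^2\le\cE$,
\[
2\int_{\R^d}(\Phi*z-z)\,y\,dx\le\Lambda\cE+C\int_{\R^d}(Q+\bar g^2)\,dx .
\]
We insert this and \eqref{Qg} into \eqref{ito}.
\end{proof}

It remains to estimate the probability that a particle is slow. In general, Lemma \ref{lemAP}(d) and the monotonicity of $\gamma$ give
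\begin{align}\label{slow}
\int_0^T\Pp\big(\gamma_1<\gamma(L)\big)\,dt\le\int_0^T\Pp(V_1>L)\,dt\le\frac CL .
\end{align}
In the plane one can do better.

\begin{lemma}\label{lem2d}
Let $d=2$, $\gamma(s)\ge ce^{-bs}$ and $\delta\in(0,1)$. There is $c_\delta>0$ such that for large $N$ and $t\le T$,
\[
\int_0^t\Pp(\gamma_1<c_\delta N^{-\delta})\,ds\le C\int_0^t\E\cE\,ds+\frac CN .
\]
\end{lemma}

\begin{proof}
Let $K_j$ be the $\frac14$-H\"older seminorm of $X_j$ on $[0,T]$. By Lemma \ref{lemAP}(a) and Kolmogorov's criterion, all its moments are bounded uniformly in $N$. Put $\bar K=\frac1N\sum_j\log(1+K_j)$. For
\[
h\le h_j:=\frac1{1+\tau}\min\Big(1,\frac{|Z_{1j}(t)|}{2(1+K_j)}\Big)^4
\]
we have $|X_1(t)-X_j(t-\tau h)|\ge|Z_{1j}(t)|/2$. In \eqref{PS} we use $p_h(x)\le C|x|^{-2}$ for $h\le h_j$, and $p_h\le1/h$ for $h>h_j$. This yields
\[
V_1\le C_1\Big(1+\bar K+\frac1N\sum_{j\ne1}\log_+\frac1{|Z_{1j}|}\Big).
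\]
Let $\kappa=\delta/(3bC_1)$, and fix $r_0\le1$ with $M|B(0,3r_0)|\le\kappa/4$. Consider the event
\[
\mathcal G_t=\{\bar K\le\kappa\log N\}\cap\{\mu_N(t)(B(X_1(t),r_0))\le\kappa\}.
\]
By Jensen's and Markov's inequalities, the first condition fails with probability at most $N^{-1}\E(1+K_1)^{1/\kappa}\le C/N$. Suppose that the second one fails. Take a translate $\varphi$ of a fixed smooth function, with $\one_{B(X_1,2r_0)}\le\varphi\le\one_{B(X_1,3r_0)}$. For large $N$ we have $\int\varphi z\,dx\ge\kappa/2-\kappa/4$, and so $\cE(t)\ge c$. Hence $\Pp(\mathcal G_t^c)\le C\,\E\cE(t)+C/N$.

Let $\varrho=\min(1,\min_{j\ne1}|Z_{1j}|)$. On $\mathcal G_t$ we have $bV_1\le C+\frac\delta3\log(N/\varrho)$, and therefore $\gamma_1\ge c_\delta(\varrho/N)^{\delta/3}$. If in addition $\gamma_1<c_\delta N^{-\delta}$, then $\varrho<N^{-2}$. Consequently
\[
\one_{\mathcal G_t}\one_{\{\gamma_1<c_\delta N^{-\delta}\}}\le CN^{1/3}\gamma_1\sum_{j\ne1}|Z_{1j}|^{-1/3}\one_{\{|Z_{1j}|<N^{-2}\}}.
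\]
By Lemma \ref{lemAP}(b), the expected time integral of the right side is at most $CN^{4/3}N^{-10/3}=CN^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMF} and of uniqueness in Theorem \ref{thmPDE}]
Well-posedness of \eqref{PS} is Lemma \ref{lemWP}. By Propositions \ref{propD} and \ref{propE}, the function $F(t)=\E\cE(t)+\int_0^tD\,ds$ satisfies
\[
F(t)\le C\int_0^tF\,ds+C\int_0^t\Pp(\gamma_1<\eta)\,ds+\frac{CN^{-\alpha}}\eta .
\]
We take $\eta=\gamma(L)$, use \eqref{slow} and Gronwall's lemma, and optimize in $L$. In the planar case we instead take $\eta=c_\delta N^{-\delta}$, use Lemma \ref{lem2d}, and replace $\alpha$ by $\alpha+\delta<1/2$. In both cases
\begin{align}\label{main}
\sup_{t\le T}\E\cE(t)+\int_0^TD\,dt\le C\omega_N .
\end{align}
Now $|\sqrt{\gamma_1}-\sqrt a|\le|\gamma_1-a|/\sqrt\lambda$, and $\sqrt a$ is Lipschitz in $x$. Doob's inequality therefore gives
\[
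\E\sup_{s\le t}|X_1-\hat X_1|^2\le C\int_0^tD\,ds+C\int_0^t\E|X_1-\hat X_1|^2\,ds .
\]
A second use of Gronwall's lemma proves $\cD_N\le C\omega_N$.

Finally, \eqref{main} shows that $\E\mu_N(t)\to u(t)$ in the sense of distributions, for every bounded solution $u$. The particle system does not depend on the choice of $u$, so there is only one bounded solution.
\end{proof}

\subsection{Propagation of chaos in the strong sense}

\begin{proof}[Proof of Theorem \ref{thmTV}]
Let $n=kd$, $U=u^{\otimes k}$ and $a_i=a(t,x_i)$, and let $\Delta_i$ be the Laplacian in $x_i$. By Theorem \ref{thmPDE}, Lemma \ref{lemLin} applies to $\mathcal A=\sum_{i\le k}a_i\Delta_i$ on $\R^n$. It\^o's formula gives
\[
\partial_t(u_{N,k}-U)=\sum_{i\le k}\Delta_i\big(a_i(u_{N,k}-U)+\nu_i\big),
\]
where the signed measure $\nu_i(t)$ is defined by $\int\varphi\,d\nu_i=\E[(\gamma_i-a(t,X_i))\varphi(X_1,\dots,X_k)]$. In particular $\|\nu_i\|_{TV}\le\sqrt D$.

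For $0<\delta\le1$, let $f$ and $U^\delta$ be the convolutions of $u_{N,k}-U$ and of $U$ with the heat kernel of $\R^n$ at time $\delta$. Then $f(0)=0$ and $\partial_tf=\sum_i\Delta_i(a_if+g_i)$, where $g_i$ is the mollification of $\nu_i$ plus a commutator. The functions $f$ and $g_i$ lie in $L^\infty(0,T;L^1\cap L^\infty)$. Since $a_i$ is Lipschitz in $x$, the commutator has $L^1$ norm at most $C\sqrt\delta$. By \eqref{main},
\[
\sum_i\|g_i\|_{L^1((0,T)\times\R^n)}\le C\eta,\qquad\eta:=\sqrt{\omega_N}+\sqrt\delta .
\]
Testing with the function $\psi$ of Lemma \ref{lemLin}(ii) gives $\iint f\varphi=\sum_i\iint g_i\Delta_i\psi$ for all test functions $\varphi$. By Lemma \ref{lemLin}(iii), the Lebesgue measure in $(0,T)\times\R^n$ therefore satisfies
\[
|\{|f|>s\}|\le C\eta/s\qquad(s>0).
\]

Positivity of $u_{N,k}$ gives $f\ge-U^\delta\ge-M^k$, and $\int f\,dx=0$ at each time. The first moment of $U^\delta$ is bounded. Hence $|\{U^\delta>s\}|\le CR^n+C/(sR)$ for every $R>0$, and so $|\{U^\delta>s\}|\le Cs^{-n/(n+1)}$. Splitting the last integral below at $s=\eta^{n+1}$, we obtain
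\[
\iint|f|=2\int_0^{M^k}|\{f<-s\}|\,ds\le C\int_0^{M^k}\min\big(s^{-n/(n+1)},\eta/s\big)\,ds\le C\eta\log(e+1/\eta).
\]
We let $\delta\to0$, using the lower semicontinuity of the total variation and Fatou's lemma.
\end{proof}

\section{Trapping and lower bounds}\label{secTrap}

In this section $d\ge3$, the pair $(N,L)$ satisfies \eqref{NL}, and $N_0$ is increased whenever necessary. Since $\gamma$ is positive, $L\to\infty$ as $N\to\infty$. We now use the scales
\[
\eps=N^{-1/d}=N^{-2\beta},\qquad r=N^{-3}.
\]

\subsection{Production of short-range energy}
Define
\[
\Psi=\int_0^{2\eps}e^{-h}p_h\,dh\le\Phi,\qquad\psi_{ij}=\frac1N\Psi(Z_{ij}),\qquad W_i=\sum_{j\ne i}\psi_{ij}.
\]
Since $\|\Psi\|_{L^1}\le2\eps$, Lemma \ref{lemAP}(b) gives
\begin{align}\label{occW}
\E\int_0^T\gamma_1W_1\,dt\le CN^{-2\beta}.
\end{align}
So a particle must be slow if $W_i$ stays of order one. On the other hand, $\Delta\Psi=\Psi+e^{-2\eps}p_{2\eps}$ away from the origin. The Dirac mass in $\Delta\Psi$ is never seen, because the particles do not collide. Hence
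\begin{align}\label{sub}
\psi_{ij}(t)-\int_0^tJ_{ij}\,ds\ \text{ is a local submartingale},\qquad J_{ij}:=\frac{e^{-2\eps}}N(\gamma_i+\gamma_j)\,p_{2\eps}(Z_{ij}).
\end{align}
The next lemma shows that the source $J_{ij}$ produces energy of order one.

\begin{lemma}\label{lemProd}
There is $c_0>0$ such that for large $N$ and all stopping times $\vartheta_1,\dots,\vartheta_N$ with $\Pp(\vartheta_i\le T)\le1/4$,
\[
\frac1N\sum_{i\ne j}\E\int_0^{(T/2)\wedge\vartheta_i\wedge\vartheta_j}J_{ij}\,ds\ge c_0 .
\]
\end{lemma}

\begin{proof}
Let $I(s)=\{i:V_i(s)\le K,\ |X_i(s)|\le K,\ \vartheta_i>s\}$. By Lemma \ref{lemAP}(a) and (d), we can fix $K$ independent of $N$ such that the average of $\E|I(s)|/N$ over $s\in[0,T/2]$ is at least $1/2$. Let $\nu=\frac1N\sum_{i\in I(s)}\delta_{X_i(s)}$. The function $p_\eps*\nu$ has mass at least $c|I(s)|/N$ in $B(0,K+1)$. By the Cauchy--Schwarz inequality,
\[
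\frac1{N^2}\sum_{i,j\in I(s)}p_{2\eps}(Z_{ij})=\|p_\eps*\nu\|_{L^2}^2\ge c\Big(\frac{|I(s)|}N\Big)^2 .
\]
The terms with $i=j$ contribute at most $CN^{-1}\eps^{-d/2}=CN^{-1/2}$. Since $\gamma_i\ge\gamma(K)$ for $i\in I(s)$, the claim follows from Jensen's inequality.
\end{proof}

Next we show that particles hardly move while their signal exceeds $L$. Let
\[
Y_i(t)=\int_0^t\one_{\{V_i>L\}}\sqrt{2\gamma_i}\,dB_i,\qquad\Omega_0=\{|\zeta_i-\zeta_j|\ge8r\text{ for all }i\ne j\}.
\]
Put $\theta=\inf\{t:\max_i|Y_i(t)|\ge r\}$ on $\Omega_0$, and $\theta=0$ outside $\Omega_0$. By Doob's inequality,
\begin{align}\label{theta}
\Pp(\theta\le T)\le CN^2r^d+CN\gamma(L)r^{-2}\le CN^{-2}.
\end{align}
Almost surely, a continuous local martingale is constant on every interval on which its quadratic variation is constant \cite[Ch.~IV, Prop.~1.13]{RY}. Applied to $X_i-Y_i$, this gives
\begin{align}\label{frozen}
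s\le t\le\theta\ \text{ and }\ V_i>L\text{ on }(s,t)\quad\Longrightarrow\quad|X_i(t)-X_i(s)|\le2r .
\end{align}

With $q$ as in \eqref{trap}, and a suitable constant $c$ in its definition, we shall find an event of probability at least $2q$ on which
\begin{align}\label{goal}
\int_{T/2}^T\gamma_1\,dt\le\frac4{c_0}\int_0^T\gamma_1W_1\,dt+\frac12N^{-\beta}.
\end{align}
By \eqref{occW}, the first term on the right exceeds $\frac12N^{-\beta}$ with probability at most $CN^{-\beta}$. This is at most $q$ for large $N$, because $L\le N^{\beta/2}$. So \eqref{goal} implies Theorem \ref{thmTrap}.

\subsection{The parabolic-elliptic case}
Let $\tau=0$. Then $V_i=\sum_{j\ne i}\phi_{ij}$, where $\phi_{ij}=\frac\chi N\Phi(Z_{ij})\ge\chi\psi_{ij}$. Put
\[
\xi=\frac1N\sum_iV_i(0)\one_{\{V_i(0)>L\}}.
\]
For $1<p<\frac d{d-2}$ we have $\Phi\in L^p$, so $\E V_1(0)^p\le C$ by Minkowski's inequality. Hence $\E\xi\le CL^{1-p}\to0$.

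A single particle may see a signal much larger than $L$. However, ordering the particles by the time at which they stopped shows that this cannot happen on average.

\begin{lemma}\label{lemOrder}
On $\Omega_0$, for all $t\le\theta$ and all $S\subset\{1,\dots,N\}$,
\[
\frac1N\sum_{i,j\in S,\ i\ne j}\psi_{ij}(t)\le C\Big(L\frac{|S|}N+\xi\Big).
\]
\end{lemma}

\begin{proof}
We use the classical estimate $\Phi(x)\asymp|x|^{2-d}(1+|x|)^{(d-3)/2}e^{-|x|}$. Let $s_i$ be the last time in $[0,t]$ at which $V_i\le L$, and put $s_i=0$ if there is none. Then
\[
V_i(s_i)\le L+V_i(0)\one_{\{V_i(0)>L\}}.
\]
Let $j\ne i$ with $s_j\le s_i$. Both $V_i$ and $V_j$ exceed $L$ on $(s_i,t)$, so \eqref{frozen} gives $|Z_{ij}(t)-Z_{ij}(s_i)|\le4r$.

Moreover $|Z_{ij}(s_i)|\ge8r$. If $s_i=0$, this is the definition of $\Omega_0$. Otherwise $\phi_{ij}(s_i)\le L$, whereas $\frac\chi N\Phi(x)\ge cN^2>L$ for $|x|\le8r$.

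It follows that $|Z_{ij}(t)|\ge\max(|Z_{ij}(s_i)|/2,|Z_{ij}(s_i)|-1)$, and hence $\phi_{ij}(t)\le C\phi_{ij}(s_i)$. By symmetry in $i$ and $j$,
\[
\sum_{i,j\in S,\ i\ne j}\phi_{ij}(t)\le C\sum_{i\in S}\ \sum_{j\ne i,\ s_j\le s_i}\phi_{ij}(s_i)\le C\sum_{i\in S}V_i(s_i)\le C(L|S|+N\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTrap} for $\tau=0$]
Define
\[
\theta_i=\inf\{t\ge T/2:W_i(t)\le c_0/4\},\qquad\theta_{ij}=\theta_i\wedge\theta_j\wedge\theta\wedge T,\qquad S=\{i:\theta_i>\theta\wedge T\}.
\]
By Lemma \ref{lemOrder}, on $\Omega_0$ and up to time $\theta$, each $\psi_{ij}$ is dominated by the integrable variable $CN(L+\xi)$. So optional stopping applies to \eqref{sub}. Since $\theta_{ij}\ge(T/2)\wedge\theta$, Lemma \ref{lemProd} with $\vartheta_i=\theta$ gives
\[
c_0\le\E\Big[\one_{\Omega_0}\frac1N\sum_{i\ne j}\psi_{ij}(\theta_{ij})\Big].
\]
If $i$ and $j$ are not both in $S$, then $\theta_{ij}$ equals $\theta_i$ or $\theta_j$. For $i\notin S$ we have $\sum_{j\neq i}\psi_{ij}(\theta_i)=W_i(\theta_i)\le c_0/4$. So these pairs contribute at most $c_0/2$ in total. If $i,j\in S$, then $\theta_{ij}=\theta\wedge T$, and Lemma \ref{lemOrder} applies. By exchangeability,
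\[
c_0/2\le CL\,\Pp(1\in S)+C\,\E\xi .
\]
Together with $\E\xi\to0$ and \eqref{theta}, this gives $\Pp(1\in S,\ \theta>T)\ge c/L$ for large $N$. On this event $W_1>c_0/4$ throughout $[T/2,T]$, so \eqref{goal} holds.
\end{proof}

\subsection{The fully parabolic case}
For $\tau>0$ the signal needs time to build up. We therefore look for a cluster at a single length scale, which costs a factor $\log N$.

\begin{lemma}\label{lemFreeze}
Let $\tau>0$. There is $C_2$ such that the following holds with $L'=C_2L\log N$ and $\vartheta=\inf\{t:W_1(t)\ge L'\}$. On $\{\vartheta\le T\}$ there is an event $\mathcal C$ with $\Pp(\mathcal C\,|\,\cF_\vartheta)\ge1/2$ such that, on $\mathcal C\cap\{\theta>T\}$, we have $V_1(t)>L$ for $\vartheta+\eps^{2/3}/\Lambda\le t\le T$.
\end{lemma}

\begin{proof}
Let $C_1$ be a constant to be fixed below. Let $R$ range over the numbers $2^{-m}\eps^{1/3}\ge N^{-2}$, $m=0,1,\dots$; there are $O(\log N)$ of them. Let $n(R)$ be the number of $j\ne1$ with $|Z_{1j}(\vartheta)|\le R$.

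Suppose that $n(R)R^{2-d}<C_1NL$ for all these $R$. For large $N$, this forces $n(R)=0$ for the smallest one. Since $\Psi(x)\le C|x|^{2-d}e^{-|x|^2/(16\eps)}$, a dyadic decomposition gives $W_1(\vartheta)\le C+CC_1L\log N$. This contradicts $W_1(\vartheta)\ge L'$ if $C_2$ is large. Hence there is an $\cF_\vartheta$-measurable $R$ with
\[
n:=n(R)\ge C_1NLR^{d-2}>0 .
\]

Let $\delta=1/(16d\Lambda)$ and $t_1=\vartheta+\delta R^2$. Call particle $i$ \emph{calm} if it stays within distance $R$ of $X_i(\vartheta)$ during $[\vartheta,t_1]$. By Doob's inequality, each particle is calm with conditional probability at least $7/8$. Let $\mathcal C$ be the event that particle $1$ and at least half of its $n$ neighbours are calm. By Markov's inequality, $\Pp(\mathcal C\,|\,\cF_\vartheta)\ge1-\frac18-\frac14$.

On $\mathcal C$, let $S$ consist of particle $1$ and its calm neighbours. They all lie in the closed ball of radius $2R$ around $X_1(\vartheta)$ during $[\vartheta,t_1]$. Let $t_2>t_1$ be the first time at which one of them is at distance $3R$ from $X_1(\vartheta)$. For $i\in S$ and $t\in[t_1,t_2]$,
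\[
V_i(t)\ge\frac{\chi n}{2N}\int_0^{\delta R^2/\tau}e^{-h}(4\pi h)^{-d/2}e^{-9R^2/h}\,dh\ge c_1\frac{nR^{2-d}}N\ge c_1C_1L ,
\]
where $c_1$ depends only on $d,\Lambda,\tau,\chi$. We fix $C_1=2/c_1$. Then $V_i>L$ on $[t_1,t_2]$. If $\theta>T$ and $t_2\le T$, then by \eqref{frozen} no particle of $S$ moves by more than $2r<R$ during $[t_1,t_2]$. This contradicts the definition of $t_2$. So $t_2>T$ on $\mathcal C\cap\{\theta>T\}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTrap} for $\tau>0$]
Let $\vartheta_i=\inf\{t:W_i(t)\ge L'\}$, so that $\vartheta=\vartheta_1$. By Lemma \ref{lemAP}(c) and the maximal inequality for non-negative supermartingales, $\Pp(\vartheta_i\le T)\le C/L'\le1/4$. Put
\[
\vartheta'=\inf\{t\ge T/2:W_1(t)\le c_0/2\},\qquad\mathcal B=\{\vartheta'\ge\vartheta\wedge T\}\in\cF_{\vartheta\wedge T}.
\]
Up to time $\vartheta$ we have $W_1\le W_1(0)+L'$, so optional stopping applies to the sum of \eqref{sub} over $j$. With exchangeability and Lemma \ref{lemProd}, it gives
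\[
\E W_1(0)+c_0\le\E W_1(\vartheta\wedge\vartheta'\wedge T)\le\E W_1(0)+\frac{c_0}2+L'\,\Pp(\mathcal B).
\]
Thus $\Pp(\mathcal B)\ge c_0/(2L')$. By Lemma \ref{lemFreeze} and \eqref{theta}, the event
\[
\mathcal B\cap\big(\{\vartheta>T\}\cup\mathcal C\big)\cap\{\theta>T\}
\]
has probability at least $c/(L\log N)$. On this event $W_1>c_0/2$ on $[T/2,\vartheta\wedge T)$, and $\gamma_1\le N^{-9}$ on $[\vartheta+\eps^{2/3}/\Lambda,T]$. The remaining interval contributes at most $\eps^{2/3}=N^{-4\beta/3}$ to $\int\gamma_1\,dt$. Hence \eqref{goal} holds for large $N$.
\end{proof}

\subsection{Lower bounds for the rate}

\begin{proposition}\label{propLow}
Under \eqref{NL}, with $q$ as in \eqref{trap} and $N$ large,
\[
\cD_N\ge cq,\qquad\Pp(\mathcal I_N)\ge q/2,\qquad\cD_N^*\ge\frac{cq}{\log(1/q)} .
\]
\end{proposition}

\begin{proof}
Recall that $a=\gamma(v)\ge\lambda$, and note that $q\ge cN^{-\beta/2}/\log N$. By It\^o's isometry,
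\[
\cD_N\ge2d\,\E\int_{T/2}^T\Big|\sqrt{\gamma_1}-\sqrt{a(t,\hat X_1)}\Big|^2dt\ge2d\,\E\int_{T/2}^T(\lambda/2-\gamma_1)_+\,dt\ge cq .
\]
Next, stop $X_1$ when $\int_{T/2}^t\gamma_1\,ds$ exceeds $N^{-\beta}$. Doob's inequality for the stopped process gives $\Pp(\mathcal I_N)\ge q-2dN^{-\beta+\beta/4}\ge q/2$.

The process $\hat X_1$ is a time-changed Brownian motion whose clock runs at a rate bounded below. Therefore
\[
\Pp\Big(\sup_{T/2\le t\le T}|\hat X_1(t)-\hat X_1(T/2)|\le x\Big)\le Ce^{-c/x^2}.
\]
The right side is at most $q/4$ if $x^2=c'/\log(1/q)$ with $c'$ small. In any coupling, with probability at least $q/4$, the event $\mathcal I_N$ occurs while $\hat X_1$ moves by more than $x$. On this event $\sup_t|X_1-\hat X_1|\ge(x-N^{-\beta/8})/2\ge x/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If $\gamma(s)\ge c(1+s)^{-k}$, Theorem \ref{thmMF} gives an algebraic rate. Otherwise, for every $m>2/\beta$ there are arbitrarily large $L$ with $\gamma(L)\le L^{-9m}$. Then \eqref{NL} holds with $N=\lfloor L^m\rfloor$. Proposition \ref{propLow} gives $\cD_N\ge\cD_N^*\ge cN^{-1/m}(\log N)^{-2}$ for infinitely many $N$, and $m$ is arbitrary.

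(ii) and (iii). The lower bounds follow from Proposition \ref{propLow} with $L=9\log N$. The upper bound for $\cD_N$ is \eqref{rate} with $L=\frac\alpha2\log N$. For the upper bound on $\Pp(\mathcal I_N)$, let $\eta=N^{-\beta/8}$, and let $t^*$ be the minimum of $T$ and the first time after $T/2$ at which $|X_1(t)-X_1(T/2)|=\eta$. Then $2d\,\E\int_{T/2}^{t^*}\gamma_1\,dt\le\eta^2$, and $t^*=T$ on $\mathcal I_N$. By \eqref{slow} with $L=\log(1/\eta)$,
\[
\frac T2\Pp(\mathcal I_N)\le\int_0^T\Pp(\gamma_1<\eta)\,dt+\frac1\eta\,\E\int_{T/2}^{t^*}\gamma_1\,dt\le\frac C{\log N}+\eta .\qedhere
\]
\end{proof}

\section*{Appendix}
We collect here the facts on linear parabolic equations used above.

\begin{lemma}[Krylov--Safonov \cite{KS}]\label{lemKS}
Let $a$ be measurable with $0<\lambda\le a\le\Lambda$. Let $w$ be bounded and continuous on $(-1,T]\times\R^d$, belong to $W^{1,2}_{d+1,\rm loc}$, and satisfy $\partial_tw-a\Delta w=f\in L^\infty$. Then
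\[
\|w\|_{C^\sigma([0,T]\times\R^d)}\le C(\|w\|_{L^\infty}+\|f\|_{L^\infty}),
\]
where $\sigma\in(0,1)$ and $C$ depend only on $d,\lambda,\Lambda$.
\end{lemma}

\begin{lemma}\label{lemLin}
Let $\mathcal A=\sum_{k,l}a_{kl}(t,x)\partial_k\partial_l$ be uniformly elliptic on $[0,T]\times\R^n$, with coefficients in $C^\sigma$. The constants below depend only on $n,T,\sigma$, the ellipticity and the H\"older norms.
\begin{enumerate}
\item[(i)] The diffusion with generator $\mathcal A$ is unique in law. Its law depends continuously on the coefficients, for locally uniform convergence within such a class. It has a transition density $G(s,x;t,y)$, which solves $(\partial_s+\mathcal A)G=0$ in $(s,x)$ and satisfies, for $m=0,1,2$,
\[
|D_x^mG(s,x;t,y)|\le C(t-s)^{-(n+m)/2}e^{-c|x-y|^2/(t-s)} .
\]
\item[(ii)] For $\varphi\in C_c^\infty((0,T)\times\R^n)$, the function $\psi(s,x)=\int_s^T\!\int G(s,x;t,y)\varphi(t,y)\,dydt$ belongs to $C_b^{1,2}$, solves $\partial_s\psi+\mathcal A\psi=-\varphi$ with $\psi(T)=0$, and satisfies $\|D^2\psi\|_{L^2}\le C\|\varphi\|_{L^2}$.
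\item[(iii)] The $L^2$-adjoint $\mathcal T$ of $\varphi\mapsto\partial_k\partial_l\psi$ satisfies $|\{|\mathcal Tg|>s\}|\le C\|g\|_{L^1}/s$ for all $g\in L^1\cap L^2$ and $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) see \cite[Ch.~7 and Thm.~11.1.4]{SV} and \cite[Ch.~IV, \S\S5, 9, 13]{LSU}. For (iii), extend $G$ by zero for $s\ge t$. The kernel of $\mathcal T$ is $\partial_{x_k}\partial_{x_l}G(s,x;t,y)$, with integration in $(s,x)$. Let $\varrho=|t-s|^{1/2}+|x-y|$. Away from $(t,y)$, the function $G$ solves the backward equation and is bounded by $C\varrho^{-n}e^{-c\varrho^2}$. We apply the interior Schauder estimate on cylinders of radius comparable to $\min(\varrho,1)$, and use the Gaussian decay for $\varrho\ge1$. It follows that moving $(s,x)$ by a parabolic distance $\delta\le c\varrho$ changes the kernel by at most $C\delta^\sigma\varrho^{-n-2-\sigma}$. This implies H\"ormander's condition. As $\mathcal T$ is bounded on $L^2$ by (ii), the Calder\'on--Zygmund theorem on spaces of homogeneous type \cite[Ch.~III]{CW} gives the claim.
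\end{proof}

\end{document}
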